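\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Einstein ACH metrics via Pleba\'nski's equations]
{Self-dual Einstein ACH metrics via Pleba\'nski's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\Ric{{\rm Ric}}
\newcommand\scal{{\rm Scal}}
\newcommand\al{\alpha}
\newcommand\pa{\partial}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\newcommand\bZ{\boldsymbol{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{\it Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Marugame showed that every strictly pseudoconvex CR three-manifold is the infinity of a one parameter family of formal Einstein ACH metrics, which are normalized by their anti self-dual Weyl curvature and one of which is self-dual. We give a short proof of this theorem, uniqueness included, by treating the connection on anti self-dual $2$-forms and its curvature as unknowns. The self-dual metric solves a determined first order system with no exceptional order, and the Bianchi identity yields the rest of the family.
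\end{abstract}
\maketitle

\section{Introduction}

Invariant operators on a conformal manifold, such as the GJMS operators \cite{GJMS}, can be read off from a formal Einstein metric having that manifold at infinity \cite{FG}. The method reaches only as far as the boundary structure determines the metric. In CR geometry the relevant metrics are the ACH (asymptotically complex hyperbolic) metrics of Epstein--Melrose--Mendoza \cite{EMM}. Matsumoto \cite{Mat1, Mat2} solved the Einstein equation for them to finite order and obtained CR invariant powers of the sublaplacian up to the critical order. On a CR three-manifold, however, such operators exist in every order by Gover--Graham \cite{GG}.

Marugame \cite{Mar1} accounted for this by showing that, in dimension three, a condition on the anti self-dual Weyl curvature $W^-$ singles out an Einstein ACH metric to infinite order. Let $\rho$ be the defining function in the normal form of the metric. When $W^-=O(\rho^6)$, put
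\[
\eta:=\bigl(\rho^{-6}W^-_{\infty0\infty0}\bigr)\big|_M,
\]
where the indices $\infty$ and $0$ refer to the normal and Reeb directions; see \S2 for the definitions. Our purpose is to give a simple proof of the following theorem.

\begin{thm}\label{main-thm}
Let $f$ be a real CR density of weight $(-3,-3)$ on a strictly pseudoconvex CR three-manifold $M$. Then $M$ is the CR infinity of an ACH metric $g$ on $M\times[0,\infty)_\rho$ such that
\begin{equation}\label{main-eq}
\Ric+\frac32\,g=O(\rho^\infty),\qquad W^-=O(\rho^6),\qquad \eta=f.
\end{equation}
Any two such metrics agree modulo $O(\rho^\infty)$ after one of them is pulled back by a $\Theta$-diffeomorphism fixing $M$. If $f=0$, then $W^-=O(\rho^\infty)$.
\end{thm}

For $f=\lambda\mathcal O$, with $\lambda\in\R$ and $\mathcal O$ the obstruction density, this is \cite[Theorem 1.2]{Mar1}; the freedom to prescribe $\eta$ is also observed there. The self-dual metric has recently been used to build ambient metrics for Fefferman spaces \cite{Mar2}. When $M$ is real analytic, it had been constructed earlier by Biquard \cite{Bi} using twistor theory.

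The proof in \cite{Mar1} solves the second order Einstein equation for the metric. It starts from Matsumoto's tables for the Levi-Civita connection and the Ricci tensor, computes the leading parts of the Riemann, Schouten, Weyl and Cotton tensors, and needs separate arguments at the orders $4$, $6$ and $8$. We use instead Pleba\'nski's first order equations
\begin{equation}\label{pleb-intro}
F_A=(2+\Psi)\Sigma,\qquad d_A\Sigma=0.
\end{equation}
Here $\Sigma$ is a frame of anti self-dual $2$-forms, $A$ is an $SO(3)$-connection, and the symmetric trace-free matrix $\Psi$ represents $W^-$. The proof has two steps.

First, for an arbitrary $\Psi=O(\rho)$, the first equation determines $\Sigma$ and $A$ by a recursion which is uniquely solvable at every order. If $\Psi=0$, the second equation is just the Bianchi identity $d_AF_A=0$, so the self-dual metric is already constructed. Second, for general $\Psi$, the Bianchi identity turns the second equation into $d_A\Psi\wedge\Sigma=0$. We start solving this at order $6$, where it is homogeneous and has a one dimensional kernel, and no later order is exceptional. Thus we never have to show that an obstruction vanishes. Both steps rest on the elementary Lemma \ref{leading}, and neither uses the Tanaka--Webster connection.

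The tools come from general relativity. The equations \eqref{pleb-intro} are due to Pleba\'nski \cite{P}; see \cite{FKP} for a Riemannian account. That $F_A=2\Sigma$ alone gives self-dual Einstein metrics goes back to Samuel \cite{S} and Capovilla--Jacobson--Dell \cite{CJD}. The work closest to ours in method is that of Fine--Herfray--Krasnov--Scarinci \cite{FHKS}. They derive the Fefferman--Graham expansion in the asymptotically real hyperbolic case from first order equations for a curvature matrix and for the connection. We borrow this strategy, and our contribution is to carry it out at a CR boundary.

We fix the definitions in \S2. In \S3, we rewrite the Einstein equation as \eqref{pleb-intro} and find the leading terms of $d_A$. In \S4, we perform the two steps, prove Theorem \ref{main-thm}, and describe how the Taylor coefficients depend on the data.

\section{CR structure and ACH metric}

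\subsection{Contact forms and densities}
Let $M$ be a strictly pseudoconvex CR three-manifold. Contact forms $\theta$ are always taken with positive Levi form, and $T$ denotes the Reeb field of $\theta$. If $Z_1$ is a local unitary frame of $T^{1,0}M$, the coframe dual to $\{T,Z_1,Z_{\ol1}\}$ satisfies $d\theta=i\theta^1\wedge\theta^{\ol1}$. Writing $\sqrt2\,\theta^1=\omega^1+i\omega^2$ with real forms $\omega^1,\omega^2$, we have
\begin{equation}\label{dtheta}
d\theta=\omega^1\wedge\omega^2.
\end{equation}

A real \emph{CR density of weight $(-3,-3)$} assigns to each $\theta$ a real smooth function $f_\theta$, in such a way that $f_{e^\Upsilon\theta}=e^{-3\Upsilon}f_\theta$. The obstruction density $\mathcal O$ is an example \cite{CL, G}, and we need nothing else about it.

\subsection{ACH metrics}
Orient $\ol X=M\times[0,\infty)_\rho$ by $\theta\wedge d\theta\wedge d\rho$, and put
\[
r=\log\rho,\qquad
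\al=(\al^1,\al^2,\al^3)=\Bigl(\frac{\omega^1}{2\rho},\ \frac{\omega^2}{2\rho},\ \frac{\theta}{2\rho^2}\Bigr).
\]
A tensor on $\{\rho>0\}$ is a \emph{$\Theta$-tensor} if its components in the coframe $(dr,\al)$ are smooth up to $M$, and it is $O(\rho^m)$ if these components are. These notions do not depend on $\theta$ or $Z_1$. A \emph{$\Theta$-diffeomorphism} is a diffeomorphism $\Phi$ between neighborhoods of $M$ which fixes $M$ pointwise and for which $\Phi^*\theta$ is proportional to $\theta$ in $T^*\ol X|_M$. It preserves the orientation, the class of $\Theta$-tensors, and their orders of vanishing.

\begin{dfn}
A metric $g$ is in \emph{normal form} for $\theta$ if
\begin{equation}\label{normal}
g=4\bigl(dr^2+k_{ij}\,\al^i\al^j\bigr),\qquad k_{ij}=\delta_{ij}+O(\rho),
\end{equation}
with $k_{ij}$ smooth up to $M$. It is an \emph{ACH metric} with CR infinity $M$ if, for every $\theta$, its pull-back by some $\Theta$-diffeomorphism is in normal form for $\theta$ near $M$.
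\end{dfn}

This is the definition used in \cite{Mar1}, written in a real coframe. As there, we use the standard fact that a metric in normal form for one contact form is ACH; see \cite{GS} and \cite[Lemma 2.5, Proposition 2.7]{Mat1}.

Let $\mathcal R$ be the curvature operator on $2$-forms, normalized to be the identity on the unit sphere. On the bundle $\Lambda^-$ of anti self-dual forms of any oriented Riemannian four-manifold,
\begin{equation}\label{blocks}
\mathcal R|_{\Lambda^-}=\Bigl(\mathcal W^-+\frac{\scal}{12}\Bigr)\oplus\mathcal Z\colon\ \Lambda^-\longrightarrow\Lambda^-\oplus\Lambda^+ .
\end{equation}
Here the anti self-dual Weyl operator $\mathcal W^-$ is symmetric and trace-free, and $\mathcal Z$ corresponds to the trace-free Ricci tensor under a natural linear isomorphism \cite{AHS, Be}. With the sign convention of \cite{Mar1}, the $4$-tensor $W^-$ has the component
\[
W^-_{\infty0\infty0}=-\bigl\langle\mathcal W^-(\bZ_\infty\wedge\bZ_0),\,\bZ_\infty\wedge\bZ_0\bigr\rangle_g,
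\qquad \bZ_\infty=\rho\pa_\rho,\quad \bZ_0=\rho^2T.
\]
If $g$ is ACH and $W^-=O(\rho^6)$, we let $\eta_\theta$ be the function $(\rho^{-6}W^-_{\infty0\infty0})|_M$ computed in the normal form for $\theta$. The condition $\eta=f$ means that $\eta_\theta=f_\theta$ for all $\theta$.

\section{The Einstein equation as a first order system}

From now until the end of \S4.2, we fix $\theta$ and work over an open subset of $M$ on which $Z_1$ is defined. We identify objects which differ by $O(\rho^\infty)$. By Borel's lemma, this amounts to working with formal power series in $\rho$. All forms are $\Theta$-forms, and $\equiv$ denotes equality modulo $O(\rho)$. A scalar added to a matrix stands for a multiple of the identity matrix $I$.

For $\R^3$-valued forms we write $(\beta\times\gamma)^i=\varepsilon_{ijk}\beta^j\wedge\gamma^k$. An $\R^3$-valued $1$-form $A$ defines an $SO(3)$-connection, with
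\[
d_A\beta=d\beta+A\times\beta,\quad F_A=dA+\tfrac12A\times A,\quad
d_Ad_A\beta=F_A\times\beta,\quad d_AF_A=0.
\]
On matrices, $d_A\Psi=d\Psi+[\wh A,\Psi]$, where $\wh A$ is the skew matrix of $v\mapsto A\times v$.

\subsection{Leading terms}
Put
\begin{gather*}
\sigma=\tfrac12\al\times\al=(\al^2\wedge\al^3,\ \al^3\wedge\al^1,\ \al^1\wedge\al^2),\qquad
\nu=\al^1\wedge\al^2\wedge\al^3,\\
N=\diag(1,1,2),\qquad A_0=-(2\al^1,\,2\al^2,\,\al^3).
\end{gather*}
The differential of a function smooth up to $M$ is $O(\rho)$, and $d\omega^1,d\omega^2$ are $O(\rho^2)$. Hence \eqref{dtheta} gives
\begin{equation}\label{structure}
d\al\equiv-dr\wedge N\al+(0,0,2\sigma^3),\quad
d\sigma\equiv dr\wedge(N-4)\sigma,\quad d\nu=-4\,dr\wedge\nu.
\end{equation}
In particular, $d$ maps $O(\rho^m)$ forms to $O(\rho^m)$ forms. For a $3\times3$ matrix $Y$, we set $Y^\vee=(Y_{23}-Y_{32},\ Y_{31}-Y_{13},\ Y_{12}-Y_{21})$.

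\begin{lem}\label{leading}
Let $A\equiv A_0$ and let $Y$ be a matrix of functions on $M$. Then
\begin{align}
\rho^{-m}d_A(\rho^mY\al)&\equiv dr\wedge Y(m-N)\al+C(Y)\sigma,\label{d1}\\
\rho^{-m}d_A(\rho^mY\sigma)&\equiv dr\wedge Y(m-4+N)\sigma+D(Y)\nu,\label{d2}
\end{align}
where $D(Y)=2Y^\vee+(-Y_{23},\,Y_{13},\,0)$ and
\[
C(Y)=\begin{pmatrix}
-Y_{22}-2Y_{33}&Y_{21}&2Y_{31}+2Y_{13}\\
Y_{12}&-Y_{11}-2Y_{33}&2Y_{32}+2Y_{23}\\
2Y_{13}&2Y_{23}&-2Y_{11}-2Y_{22}+2Y_{33}
\end{pmatrix}.
\]
\end{lem}

\begin{proof}
By \eqref{structure}, the operator $d$ contributes the terms containing $dr$ and the terms $2Y_{i3}$ in the last column of $C(Y)$. The other terms are obtained by substituting $\beta=Y\al$ and $\beta=Y\sigma$ in
\[
A_0\times\beta=\begin{pmatrix}
\al^3\wedge\beta^2-2\al^2\wedge\beta^3\\
2\al^1\wedge\beta^3-\al^3\wedge\beta^1\\
2\al^2\wedge\beta^1-2\al^1\wedge\beta^2
\end{pmatrix}.\qedhere
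\]
\end{proof}

\subsection{Pleba\'nski's equations}
A pair $(e,A)$ of $\R^3$-valued $1$-forms is called \emph{admissible} if neither has a $dr$-component and $e\equiv\al$, $A\equiv A_0$. To $e$ we associate
\[
g_e=4\Bigl(dr^2+\sum_i(e^i)^2\Bigr),\qquad \Sigma=dr\wedge e+\tfrac12e\times e.
\]
The metrics $g_e$ are exactly the metrics in normal form. Since $dr\wedge\nu$ is negatively oriented, the forms $\Sigma^i$ are an orthogonal frame of $\Lambda^-$, of length $\sqrt2$ for $g_e/4$.

Every admissible pair satisfies
\begin{equation}\label{model}
F_A\equiv2\Sigma,\qquad d_A\Sigma\equiv0.
\end{equation}
Indeed, $dA_0\equiv2\,dr\wedge\al-(0,0,2\sigma^3)$ and $\frac12A_0\times A_0=(2\sigma^1,2\sigma^2,4\sigma^3)$, which gives the first relation. By Lemma \ref{leading},
\begin{equation}\label{dSigma}
\rho^{-m}d_A(\rho^mY\Sigma)\equiv dr\wedge L_m(Y)\sigma+D(Y)\nu,
\end{equation}
where $L_m(Y):=Y(m-4+N)-C(Y)$. The second relation follows because $L_0(I)=0$ and $D(I)=0$.

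The next proposition is Pleba\'nski's formulation, adapted to our boundary condition.

\begin{prop}\label{plebanski}
A metric $g$ in normal form satisfies $\Ric=-\frac32g$ if and only if there are an admissible pair $(e,A)$ with $g=g_e$ and a symmetric trace-free matrix $\Psi$ such that
\begin{align}
F_A&=(2+\Psi)\Sigma,\label{P1}\\
d_A\Sigma&=0.\label{P2}
\end{align}
In this case $-\Psi$ is the matrix, in the frame $\Sigma$, of the operator $\mathcal W^-$ of $g/4$. If moreover $\Psi=O(\rho^6)$, then $\eta_\theta=\frac12(\rho^{-6}\Psi_{33})|_M$.
\end{prop}

\begin{proof}
Write $g=g_e$. We first show that $a\mapsto a\times\Sigma$ is an isomorphism from $\R^3$-valued $1$-forms to $\R^3$-valued $3$-forms. Both bundles have rank $12$. The operators $J_k=*(\,\cdot\wedge\Sigma^k)$ on $1$-forms, with $*$ taken for $g/4$, are anticommuting complex structures. If $a\times\Sigma=0$, then $J_ka^j=J_ja^k$ for $j\ne k$. Applying $J_jJ_k$ gives $-J_ja^j=J_ka^k$ (no summation) for each of the three pairs, so $a=0$. The map has constant coefficients in the coframe $(dr,e)$, so its inverse preserves $\Theta$-forms and their orders of vanishing.

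Thus \eqref{P2} has exactly one solution $A$, possibly with a $dr$-component, and $A\equiv A_0$ by \eqref{model}. This solution is the Levi-Civita connection on $\Lambda^-$. Explicitly, put $e^0=dr$ and let $\gamma_{ab}$ be the Levi-Civita forms of $g/4$, so that $de^a=-\gamma_{ab}\wedge e^b$. For $A^i=-(\gamma_{0i}+\gamma_{jk})$, with $(i,j,k)$ cyclic, Cartan's two structure equations give $d_A\Sigma=0$ and $F_A^i=-\mathcal R(\Sigma^i)$, where $\mathcal R$ belongs to $g/4$. The equation $\Ric=-\frac32g$ says that $g/4$ is Einstein with scalar curvature $-24$. By \eqref{blocks}, this is equivalent to \eqref{P1} with $\Psi$ symmetric and trace-free, and then $\Psi=-\mathcal W^-$.

To remove the $dr$-component of $A$, note that $\wh A(\rho\pa_\rho)=O(\rho)$. Hence the linear ODE $\pa_\rho R=R\,\wh A(\pa_\rho)$, $R|_M=I$, has a smooth $SO(3)$-valued solution. Replacing $e$ by $Re$ preserves $g$ and the condition $e\equiv\al$. It replaces $\Sigma$ by $R\Sigma$ and $\wh A$ by $(R\wh A-dR)R^{-1}$, which has no $dr$-component.

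Finally, let $\Psi=O(\rho^6)$. The frame dual to $(e^a)$ has $e_0=\bZ_\infty$ and $e_3\equiv2\bZ_0$, and the $4$-tensor $W^-$ of $g$ is four times that of $g/4$. The anti self-dual part of $e^0\wedge e^3$ is $\frac12\Sigma^3$, whose squared length is $\frac12$. Therefore $W^-_{\infty0\infty0}=\frac12\Psi_{33}+O(\rho^7)$.
\end{proof}

\subsection{The Bianchi identity}
Suppose that an admissible pair satisfies \eqref{P1} with a symmetric trace-free $\Psi=O(\rho)$, and put
\[
B:=d_A\Psi\wedge\Sigma.
\]
The identity $d_AF_A=0$ reads
\begin{equation}\label{bianchi}
B=-(2+\Psi)\,d_A\Sigma.
\end{equation}
Hence \eqref{P2} is equivalent to $B=0$. The following lemma reduces these twelve equations to five, which is the number of components of $\Psi$.

\begin{lem}\label{five}
If $B=O(\rho^m)$, then
\begin{equation}\label{K}
\rho^{-m}B\equiv dr\wedge K\sigma+K^\vee\nu
\end{equation}
for a trace-free matrix $K$ of functions on $M$. If in addition $m\ne6$ and $K_{ij}=0$ for $i\le j$, then $K=0$.
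\end{lem}

\begin{proof}
Write $d_A\Psi=S^0dr+S^ke^k$. The four matrices $S^a$ are symmetric and trace-free, and
\[
B=dr\wedge Q\,(\tfrac12e\times e)+v\,e^1\wedge e^2\wedge e^3,\qquad
Q_{il}=S^0_{il}-\varepsilon_{kjl}S^k_{ij},\quad v_i=S^j_{ij}.
\]
Thus $\tr Q=0$ and $(Q^\vee)_n=\varepsilon_{nil}Q_{il}=S^i_{in}-S^n_{ii}=v_n$. Taking the coefficient of $\rho^m$ gives \eqref{K}.

Since $\Sigma^j\wedge\Sigma^k=\delta^{jk}\,\Sigma^1\wedge\Sigma^1$ and $\Psi$ is symmetric, \eqref{P1} implies that $d_Ad_A\Sigma=F_A\times\Sigma=0$. By \eqref{bianchi} we have $d_A\Sigma=O(\rho^m)$, and then $d_AB=-d_A\Psi\wedge d_A\Sigma=O(\rho^{m+1})$. On the other hand, \eqref{K}, \eqref{structure} and \eqref{d2} give
\[
\rho^{-m}d_AB\equiv\bigl((m-4)K^\vee-D(K)\bigr)\,dr\wedge\nu.
\]
Therefore $(m-6)K^\vee=(-K_{23},K_{13},0)$. Under the additional assumptions this shows that $K$ is symmetric, and hence zero.
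\end{proof}

\section{Construction of the metric}

\subsection{The curvature equation}
We first solve \eqref{P1}, regarding $\Psi$ as given.

\begin{prop}\label{step1}
For every matrix $\Psi=O(\rho)$, exactly one admissible pair $(e,A)$ satisfies \eqref{P1}. A change of $\Psi$ by $O(\rho^m)$ changes this pair by $O(\rho^m)$.
\end{prop}

\begin{proof}
By \eqref{model}, the error $F_A-(2+\Psi)\Sigma$ is $O(\rho)$ for every admissible pair. Let $m\ge1$, and add $\rho^mu\al$ to $e$ and $\rho^ma\al$ to $A$, where $u,a$ are matrices of functions on $M$. By \eqref{d1} and the identity $\al\times u\al=(\tr u-u^{\mathsf T})\sigma$, the error changes by
\begin{equation}\label{change}
\rho^m\Bigl(dr\wedge\bigl(a(m-N)-2u\bigr)\al+\bigl(C(a)-2\tr u+2u^{\mathsf T}\bigr)\sigma\Bigr)+O(\rho^{m+1}).
\end{equation}
Every $\R^3$-valued $2$-form is uniquely of the form $dr\wedge Y\al+Y'\sigma$. So \eqref{change} defines a linear map $(u,a)\mapsto(Y,Y')$ of $\R^{18}$ with constant coefficients, and we claim that it is invertible. If $Y=0$, then $2u=a(m-N)$ and
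\[
Y'=\begin{pmatrix}
-m(a_{22}+a_{33})&ma_{21}&(m+1)a_{31}+2a_{13}\\
ma_{12}&-m(a_{11}+a_{33})&(m+1)a_{32}+2a_{23}\\
ma_{13}&ma_{23}&2a_{33}-(m+1)(a_{11}+a_{22})
\end{pmatrix}.
\]
If also $Y'=0$, then $a$ is diagonal with $a_{11}=a_{22}=-a_{33}$, and the last entry gives $2(m+2)a_{33}=0$. Thus $a=u=0$, which proves the claim.

Consequently, the vanishing of the $\rho^m$-coefficient of the error determines the $\rho^m$-coefficients of $e$ and $A$ from their lower coefficients and from $\Psi$ modulo $O(\rho^{m+1})$. Both assertions follow by induction on $m$.
\end{proof}

For $\Psi=0$ we have $B=0$, so this proposition already gives the self-dual Einstein metric.

\subsection{The equation for the Weyl curvature}
For a symmetric trace-free $\Psi=O(\rho)$, let $B[\Psi]$ be the form $B$ computed with the pair of Proposition \ref{step1}.

\begin{prop}\label{step2}
For every real smooth function $f$ on $M$, exactly one symmetric trace-free $\Psi=O(\rho^6)$ satisfies $B[\Psi]=0$ and $(\rho^{-6}\Psi_{33})|_M=2f$. It has the form
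\begin{equation}\label{Psi6}
\Psi=\rho^6f\diag(-1,-1,2)+O(\rho^7).
\end{equation}
\end{prop}

\begin{proof}
Let $\Psi$ and $\Psi'=\Psi+\rho^m\psi+O(\rho^{m+1})$ be symmetric, trace-free and $O(\rho)$. The corresponding pairs differ by $O(\rho^m)$, which affects $d_A\Psi\wedge\Sigma$ only by $O(\rho^{m+1})$. Since $d_A\Sigma\equiv0$, it follows from \eqref{dSigma} that
\begin{equation}\label{varB}
\rho^{-m}\bigl(B[\Psi']-B[\Psi]\bigr)\equiv dr\wedge L_m(\psi)\sigma+D(\psi)\nu.
\end{equation}
As $\psi$ is symmetric and trace-free,
\[
L_m(\psi)=\begin{pmatrix}
(m-4)\psi_{11}+\psi_{33}&(m-4)\psi_{12}&(m-6)\psi_{13}\\
(m-4)\psi_{12}&(m-4)\psi_{22}+\psi_{33}&(m-6)\psi_{23}\\
(m-5)\psi_{13}&(m-5)\psi_{23}&(m-6)\psi_{33}
\end{pmatrix}
\]
and $D(\psi)=L_m(\psi)^\vee$.

The kernel of $L_6$ on such matrices is spanned by $\diag(-1,-1,2)$. Comparing with $B[0]=0$ by \eqref{varB}, we see that a matrix $\Psi=O(\rho^6)$ with $(\rho^{-6}\Psi_{33})|_M=2f$ satisfies $B[\Psi]=O(\rho^7)$ if and only if \eqref{Psi6} holds.

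Now let $m\ge7$, suppose that $B[\Psi]=O(\rho^m)$, and let $K$ be as in \eqref{K}. Adding $\rho^m\psi$ to $\Psi$ replaces $K$ by $K+L_m(\psi)$. The entries of $L_m(\psi)$ on and above the diagonal determine $\psi$. Hence they define an isomorphism between the five dimensional spaces of symmetric trace-free matrices and upper triangular trace-free matrices. Since $\tr K=0$, exactly one $\psi$ makes $K+L_m(\psi)$ vanish on and above the diagonal. By Lemma \ref{five}, this is the unique $\psi$ with $B[\Psi+\rho^m\psi]=O(\rho^{m+1})$. Induction on $m$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}
Fix $\theta$. By \eqref{bianchi} and Propositions \ref{plebanski}, \ref{step1} and \ref{step2}, over each open set carrying a frame $Z_1$ there is exactly one formal metric in normal form for $\theta$ with
\[
\Ric+\frac32g=O(\rho^\infty),\qquad W^-=O(\rho^6),\qquad\eta_\theta=f_\theta.
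\]
These conditions do not involve $Z_1$, so the local series agree on overlaps. We realize the resulting series by Borel's lemma and cut off $k_{ij}-\delta_{ij}$ in \eqref{normal} away from $M$. This gives an ACH metric $g$ on $\ol X$. Any other solution of \eqref{main-eq} is brought to normal form for $\theta$ by a $\Theta$-diffeomorphism, and it then has the same series as $g$. If $f=0$, the solution in Proposition \ref{step2} is $\Psi=0$, so $W^-=O(\rho^\infty)$.

It remains to check that $\eta_{\wh\theta}=f_{\wh\theta}$ for $\wh\theta=e^\Upsilon\theta$. Let $\Phi$ be a $\Theta$-diffeomorphism such that $\Phi^*g$ is in normal form for $\wh\theta$, and write $\Phi^*\rho=\kappa\rho$. The volume form of $g$ is $2\rho^{-5}(1+O(\rho))\,\theta\wedge d\theta\wedge d\rho$, and that of $\Phi^*g$ is given by the same formula with $\wh\theta$. Hence $\kappa^{-4}=e^{2\Upsilon}$ on $M$. By Proposition \ref{plebanski}, the function $\det\Psi$ depends only on the oriented metric. By \eqref{Psi6} it equals $2\eta_\theta^3\rho^{18}+O(\rho^{19})$ for $g$, and $2\eta_{\wh\theta}^3\rho^{18}+O(\rho^{19})$ for $\Phi^*g$. Taking real cube roots, we obtain
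\[
\eta_{\wh\theta}=\kappa^6\eta_\theta=e^{-3\Upsilon}f_\theta=f_{\wh\theta}
\]
on $M$, as required.\qed

\subsection{Dependence on the data}
The application to CR GJMS operators in \cite[\S5]{Mar1} uses two further properties of the Taylor coefficients. Both can be seen from the recursions.

\begin{prop}
In the normal form \eqref{normal} of the metric of Theorem \ref{main-thm}, the coefficient of $\rho^m$ in $k_{ij}$ is a universal polynomial in $f_\theta$, the Tanaka--Webster scalar curvature and torsion, and their covariant derivatives. For $f=\lambda\mathcal O$, its degree in $\lambda$ is at most $m/6$.
\end{prop}

\begin{proof}
Let $i\varpi$ be the Tanaka--Webster connection form of $Z_1$, and put $\Gamma=(0,0,\varpi)$, which is $O(\rho)$. Write $e=U\al$ and $A=\Gamma+P\al$. Then $k=U^{\mathsf T}U$ and
\[
d_A\beta=d_\Gamma\beta+P\al\times\beta,\qquad F_A=d\Gamma+d_\Gamma(P\al)+\tfrac12P\al\times P\al.
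\]
By the Tanaka--Webster structure equations, the components of $d_\Gamma\al$ and $d\Gamma$ are universal polynomials in $\rho$, the scalar curvature, the torsion and its first covariant derivatives. If we regard $U$, $P$, $\Psi$ as $\rho$-dependent endomorphisms of $TM$ by means of the coframe $(\omega^1,\omega^2,\theta)$, then $d_\Gamma$ acts on them along $M$ as the Tanaka--Webster connection. Thus the recursions of \S4.1 and \S4.2 only take covariant derivatives and products of these quantities and of coefficients already found, and invert constant matrices. This proves the first assertion. The function $f_\theta$ enters only through the term $\rho^6f_\theta$ in \eqref{Psi6}, and no operation lowers the power of $\rho$, which proves the second.
\end{proof}

\begin{rem}
The first term that depends on $f$ is found by setting $m=6$ and $Y=Y'=f_\theta\diag(-1,-1,2)$ in the proof of Proposition \ref{step1}. The solution is $a=\frac{1}{24}f_\theta\diag(-5,-5,13)$, $2u=\frac{1}{24}f_\theta\diag(-1,-1,4)$. Hence $k$ differs from its value for $f=0$ by $\frac{1}{24}\rho^6f_\theta\diag(-1,-1,4)+O(\rho^7)$. This agrees with the linear system for the $\rho^6$-coefficients in \cite[\S4.2]{Mar1}.
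\end{rem}

\end{document}
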